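\documentclass[11pt]{amsart}

\usepackage{amsthm,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{restated}{Proposition~\ref{prop:laguerre}}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Op}{Op}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ar}{\mathcal{A}}
\newcommand{\LL}{\mathsf{L}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[L\'evy area for heat equations of higher order]{The moments and the law
of L\'evy area for heat equations of higher order}
\author{Claude}
\date{Autonomous unpublished manuscript}

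\begin{abstract}
We extend L\'evy's area formula to the signed measures attached to dissipative
heat equations of any order. For rotation-invariant equations the moments of
the area count alternating permutations of multisets. For the polyharmonic
equations we find the joint law of endpoint and area, and prove convergence to
it in total variation. We then show that, contrary to a proposal of Levin and
Lyons, an equation of order greater than two in two or more variables has no
associated finite signed measure on unparametrised paths.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we find the moments and the characteristic function of the area
swept out by a planar path when Wiener measure is replaced by the signed
measures attached to a heat equation of higher order. We also decide whether
these measures have a limit on the space of unparametrised paths.

We first say what the measures are. Call a real polynomial $P$ on $\R^d$
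\emph{dissipative of order $2k$} if $P(0)=0$, $\deg P=2k$, and its leading form
satisfies $P_{2k}(i\xi)<0$ for all real $\xi\ne0$. The equation
$\partial_tu=P(\partial)u$ then has a real kernel $\kappa_t$ in the Schwartz
space, given by
\[ \int e^{i\xi\cdot v}\kappa_t(v)\,dv=e^{tP(i\xi)}. \]

\begin{definition}
Let $D$ be a partition of $[0,1]$ into intervals of lengths $h_1,\dots,h_m$,
with mesh $|D|$. Let $\PP_D$ be the signed measure on piecewise linear paths
$\gamma$ starting at $0$ under which the increments $v_1,\dots,v_m$ have joint
density $\prod_j\kappa_{h_j}(v_j)$. We write $\E_D$ for integration against
$\PP_D$, and $D_m$ for the partition into $m$ equal parts. If $d=2$ and
$\gamma=(x,y)$, the \emph{L\'evy area} of $\gamma$ is
\[ \Ar=\frac12\int_0^1(x\,dy-y\,dx)=\frac12\sum_{i<j}v_i\wedge v_j . \]
\end{definition}

For Brownian motion the limiting law of $\Ar$ is classical \cite{Levy}.

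\begin{theorem}[L\'evy]\label{thm:levy}
If $P(\partial)=\frac12\Delta$ then $\E_De^{iz\Ar}\to(\cosh\frac z2)^{-1}$ as
$|D|\to0$.
\end{theorem}

Levin and Wildon \cite{LW} proved this by using shuffle products to show that
the $n$th moment of the area is $2^{-n}E_n$, where $E_n$ is an Euler number.
They suggested the areas attached to equations of higher order as a next case.
Another combinatorial proof is given in \cite{HSW}. The joint law of endpoint
and area is the heat kernel on the Heisenberg group \cite{Gaveau,Hulanicki},
and recent extensions \cite{DO,Kawabi} treat other Gaussian processes.

When $k\ge2$ the kernel changes sign, and the total variation of $\PP_{D_m}$
grows exponentially with $m$. This is Krylov's obstruction to a measure on
paths \cite{Krylov}. The work closest to ours is that of Levin and Lyons
\cite{LL}, who proved that the expected iterated integrals under $\PP_D$
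nevertheless converge, and found their limit. So the moments of $\Ar$ converge,
but for signed measures this yields neither a law nor a characteristic
function. Our first theorem gives the latter for every~$P$. Let $J$ be the
reflection $f(x)\mapsto f(-x)$ of $L^2(\R)$.

\begin{theorem}\label{thm:trace}
Let $P$ be dissipative on $\R^2$ and let $z>0$. Let $H_z$ be the operator on
$L^2(\R)$ obtained from $P(\sqrt z\,\frac{d}{dx},\,i\sqrt z\,x)$ by averaging
each monomial over all orderings of its factors. Then $e^{H_z}$ is of trace
class, and
\[ \lim_{m\to\infty}\E_{D_m}e^{iz\Ar}=2\Tr\bigl(Je^{H_z}\bigr). \]
\end{theorem}

For some equations of order four this limit is unbounded in $z$, so the area
has no law (Corollary~\ref{cor:nolaw}). For the polyharmonic equations there is
an explicit law. Let $L_l$ be the $l$th Laguerre polynomial, and put
\[ Q_0=1,\qquad Q_1=x,\qquad Q_{k+1}=xQ_k+k^2Q_{k-1}. \]

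\begin{theorem}\label{thm:law}
Let $d=2$ and $P(\partial)=-(-\Delta)^k$, where $k\ge1$. As $|D|\to0$, the
joint law of $(\gamma_1,\Ar)$ under $\PP_D$ converges in total variation, with
any polynomial weight, to a signed density $\rho(v,a)$. For $z\neq0$,
\[ \int\rho(v,a)e^{iza}\,da=\frac{|z|}{2\pi}\,e^{-|z||v|^2/4}
\sum_{l=0}^\infty e^{-Q_k(2l+1)|z|^k}L_l\bigl(\tfrac12|z||v|^2\bigr), \]
and the limiting area has characteristic function
\[ 2\sum_{l=0}^\infty(-1)^le^{-Q_k(2l+1)|z|^k}. \]
\end{theorem}

When $k=1$ the last series is $(\cosh z)^{-1}$, which is
Theorem~\ref{thm:levy} at time~$2$.

One would like to have such a law for all the iterated integrals at once. Levin
and Lyons \cite{LL} proposed that Krylov's obstruction disappears when paths
are taken modulo reparametrisation. We show that it does not.

The \emph{signature} of $\gamma$ is the tensor series
$\mathbf X=e^{v_1}\otimes\dots\otimes e^{v_m}$. Signatures truncated at level
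$N$ form the free nilpotent group $G_N$. Let $G=\varprojlim G_N$, with
identity~$\one$. A signed measure on unparametrised paths, rough or not, pushes
forward under the signature to one on $G$, so it is enough to consider~$G$. For
a word $w=i_1\ldots i_r$ let $g_w$ be the coefficient of $w$ in $g$, and let
$X_w=X_{i_1}\cdots X_{i_r}$, where
$X_if(g)=\frac d{ds}f(g\otimes e^{se_i})|_{s=0}$. Put
\[ \mathbf P=P(\partial_v)e^v\big|_{v=0}=\sum_wc_ww,\qquad \LL=\sum_wc_wX_w. \]
The limit of $\E_D\mathbf X$ found in \cite{LL} is $\exp\mathbf P$, and $\LL$
is the corresponding generator. By a \emph{solution} on $G_N$ we mean a
measurable family $(\mu_t)_{0\le t\le1}$ of signed measures, with total
variations $\|\mu_t\|$ bounded in $t$, such that
\begin{equation}\label{eq:forward}
\int u(1,\cdot)\,d\mu_1=u(0,\one)+\int_0^1\!\!\int(\partial_t+\LL)u\,d\mu_t\,dt
\end{equation}
for all $u\in C_c^\infty([0,1]\times G_N)$. A solution on $G$ is a bounded
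family of signed measures on $G$ which projects to a solution on every $G_N$.

\begin{theorem}\label{thm:no}
Let $d\ge2$ and let $P$ be dissipative of order $2k\ge4$. For every $K$ there
is an $N$ such that all solutions on $G_N$ have $\sup_t\|\mu_t\|\ge K$. Hence
there is no solution on $G$.

If moreover $P$ is homogeneous, then no finite signed measure $\mu$ on $G$ has
either of the following properties.
\begin{enumerate}
\item[(a)] $\E_{D_m}f(\mathbf X)\to\int f\,d\mu$ for all $N$ and all
$f\in C_0(G_N)$.
\item[(b)] $\int g\,d\mu=\exp\mathbf P$, and
$\sum_w\lambda^{|w|}\int|g_w|\,d|\mu|<\infty$ for all $\lambda>0$.
\end{enumerate}
\end{theorem}

These three ways of making the proposal of \cite{LL} precise are our own. The
summability in (b) is the analogue of the condition under which Chevyrev and
Lyons \cite{CL} show that an expected signature determines a probability
measure. We make no claim about measures which match $\exp\mathbf P$ without
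it. The hypotheses on $d$ and $k$ are sharp: for $d=1$ the kernel $\kappa_t$ is
a solution on $G=\R$, and for $k=1$ there is Brownian motion. For
\emph{probability} measures, the question of which expected signatures have a
polynomial logarithm is studied in \cite{CFR}.

\section{Outline}

We begin with the moments. Call a word $a_1a_2\ldots a_n$ in the positive
integers \emph{alternating} if $n$ is even and
\[ a_1>a_2\le a_3>a_4\le\dots\le a_{n-1}>a_n. \]
Let $E(\alpha_1,\dots,\alpha_p)$ be the number of alternating words in the
letters $1,\dots,p$ in which $j$ occurs $\alpha_j$ times. In \S\ref{sec:moments}
we prove the following theorem.

\begin{theorem}\label{thm:moments}
Let $d=2$ and let $P(\partial)=\sum_{r=1}^kb_r\Delta^r$ be dissipative. For
$n\ge1$,
\[ \lim_{|D|\to0}\E_D\Ar^n=\sum_{p=1}^n\frac{n!}{p!}
\sum_{\substack{1\le\alpha_1,\dots,\alpha_p\le k\\ \alpha_1+\dots+\alpha_p=n}}
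E(\alpha_1,\dots,\alpha_p)\prod_{j=1}^p\alpha_j!\,b_{\alpha_j}. \]
In particular, the $n$th moment of the area in Theorem~\ref{thm:law} is zero
unless $n=kp$ for an integer $p$, and then it is
\[ (-1)^p\,\frac{n!\,(k!)^p}{p!}\,E(\underbrace{k,\dots,k}_p). \]
\end{theorem}

\noindent By Andr\'e's theorem $E(1,\dots,1)=E_n$, so for $\frac12\Delta$ we
recover the formula $2^{-n}E_n$ of \cite{LW}. For $-\Delta^2$ we have $E(2)=0$,
$E(2,2)=1$, $E(2,2,2)=6$ and $E(2,2,2,2)=73$. The moments of orders $2,4,6,8$
are therefore $0$, $48$, $-5760$ and $1962240$.

In \S\ref{sec:weyl} we write the characteristic function as the trace of a
product of Weyl operators, and prove Theorem~\ref{thm:trace}. In
\S\ref{sec:law} we prove Theorem~\ref{thm:law}. This needs an inequality for
Laguerre functions, which is proved in the appendix. In \S\ref{sec:no} we prove
Theorem~\ref{thm:no} by constructing a \emph{clock}: a function of the
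signature which tells the time. It restores the parametrisation, and Krylov's
obstruction returns with it.

Throughout, $C$ and $c$ denote positive constants which may change from line to
line.

\section{The moments of L\'evy area}\label{sec:moments}

We record two properties of the kernel. The functions
$h^{d/2k}\kappa_h(h^{1/2k}v)$, for $0<h\le1$, are bounded in the Schwartz
space, because their Fourier transforms are. Hence
\begin{equation}\label{eq:size}
\int|v|^r|\kappa_h(v)|\,dv=O(h^{r/2k}),\qquad \|\kappa_h\|_{L^2}^2=O(h^{-d/2k}).
\end{equation}
If $f$ is smooth and its derivatives grow polynomially, then
$\frac d{dh}\int f\kappa_h=\int(P(\partial)f)\kappa_h$. Therefore
\begin{equation}\label{eq:taylor}
\int f\kappa_h=f(0)+h\,P(\partial)f(0)+O(h^2),
\end{equation}
and $\int f\kappa_h=e^{hP(\partial)}f(0)$ if $f$ is a polynomial.

Let $\sigma_r$ be the $r$th elementary symmetric polynomial in $s_1,\dots,s_m$.
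The following identity goes back to Carlitz \cite{Carlitz}. It shows that
$E(\alpha)$ is symmetric in $\alpha_1,\dots,\alpha_m$.

\begin{lemma}\label{lem:carlitz}
$\sum_\alpha E(\alpha)s^\alpha=(1-\sigma_2+\sigma_4-\cdots)^{-1}$.
\end{lemma}

\begin{proof}
Sum over words with $a_{2i-1}>a_{2i}$ for all $i$, and write the indicator of
each condition $a_{2i}\le a_{2i+1}$ as $1$ minus that of $a_{2i}>a_{2i+1}$. On
expanding, the word is cut into strictly decreasing blocks of even length, and
a block of length $2r$ contributes $(-1)^{r-1}\sigma_{2r}$. The total is
$\sum_p(\sigma_2-\sigma_4+\cdots)^p$.
\end{proof}

\begin{proposition}\label{prop:laplace}
Let $\Delta_j$ be the Laplacian in the variable $v_j$. If
$\alpha_1+\dots+\alpha_m=n$ then
$\Delta_1^{\alpha_1}\cdots\Delta_m^{\alpha_m}\Ar^n
=n!\,\alpha_1!\cdots\alpha_m!\,E(\alpha)$.
\end{proposition}

\begin{proof}
Let the $v_j=(x_j,y_j)$ be independent centred Gaussians of covariance $2s_jI$.
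Put $S=\operatorname{diag}(s_j)$ and $K_{ij}=\sgn(j-i)$, so that
$\Ar=\frac12x^TKy$. Integrating over $y$ and then over $x$ gives, for
small~$z$,
\[ \E e^{z\Ar}=\E\exp\bigl(-\tfrac14z^2x^TKSKx\bigr)
=\det\bigl(I+z^2(SK)^2\bigr)^{-1/2}. \]
A principal submatrix of $K$ has determinant $0$ if its size is odd, and
Pfaffian $1$ if its size is even. Hence
$\det(I\pm izSK)=1-z^2\sigma_2+z^4\sigma_4-\cdots$, and by
Lemma~\ref{lem:carlitz},
$\E\Ar^n=n!\sum_{|\alpha|=n}E(\alpha)s^\alpha$. But $\E\Ar^n$ is also the value
at $0$ of $\exp(\sum s_j\Delta_j)\Ar^n$. Now compare coefficients.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:moments}]
The moment $\E_D\Ar^n$ is the value at $0$ of
$\exp(\sum_jh_jP(\partial_{v_j}))\Ar^n$. Since $\Ar^n$ is homogeneous of degree
$2n$, this is
\[ \sum_{p=1}^n\frac1{p!}\sum_{j_1,\dots,j_p}h_{j_1}\cdots h_{j_p}
\sum_{\alpha_1+\dots+\alpha_p=n}b_{\alpha_1}\cdots b_{\alpha_p}\,
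\Delta_{j_1}^{\alpha_1}\cdots\Delta_{j_p}^{\alpha_p}\Ar^n. \]
By Proposition~\ref{prop:laplace} the inner sums are bounded independently of
$D$. The tuples $(j_1,\dots,j_p)$ with a repeated index have total weight
$O(|D|)$. The others have total weight $1-O(|D|)$, and for them the proposition
gives the stated terms. For the last assertion take $b_k=(-1)^{k+1}$, and note
that $E(k,\dots,k)=0$ if $kp$ is odd. These limits are the moments of the
limiting law by the weighted convergence in Theorem~\ref{thm:law}, whose proof
does not use the present section beyond \eqref{eq:size} and \eqref{eq:taylor}.
\end{proof}

\section{Weyl operators and the proof of Theorem~\ref{thm:trace}}\label{sec:weyl}

\subsection{}
We use some standard facts from \cite[Chapters 1 and 2]{Folland}. Fix $z>0$. On
$L^2(\R)$ put $Y_1=-i\sqrt z\,\frac d{dx}$, $Y_2=\sqrt z\,x$ and
\[ W(v)=e^{iv\cdot Y},\qquad W(f)=\int_{\R^2}f(v)W(v)\,dv. \]
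Then $W(v)W(v')=e^{iz\,v\wedge v'/2}W(v+v')$. If $f$ is a Schwartz function
then $W(f)$ is of trace class, and
\begin{equation}\label{eq:weyl}
2\Tr\bigl(JW(f)\bigr)=\int f,\qquad
\|W(f)\|_{\HS}^2=\frac{2\pi}z\|f\|_{L^2}^2 .
\end{equation}
The Hermite functions $\psi_l$, $l\ge0$, form an orthonormal basis, with
$J\psi_l=(-1)^l\psi_l$. They are eigenfunctions of $\NN=Y_1^2+Y_2^2$, with
eigenvalues $(2l+1)z$.

Define $F_D$ by $\E_D(f(\gamma_1)e^{iz\Ar})=\int f(v)F_D(z,v)\,dv$. It is a
Schwartz function of $v$, depending smoothly on $z\in\R$. Put
$T_h=W(\kappa_h)$. Since $W(v_1)\cdots W(v_m)=e^{iz\Ar}W(\gamma_1)$, we have
\begin{equation}\label{eq:product}
W\bigl(F_D(z,\cdot)\bigr)=T_{h_1}\cdots T_{h_m},\qquad
\E_De^{iz\Ar}=2\Tr(JT_{h_1}\cdots T_{h_m}).
\end{equation}

\subsection{}
In the rest of this section constants may depend on $z$. The next lemma is
proved by the classical coherent state approach to G\aa rding's inequality.

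\begin{lemma}\label{lem:energy}
For $0<h\le1$ and $f\in L^2(\R)$,
\[ \|T_hf\|^2\le\sum_l\bigl(e^{-chl}+Ch\bigr)|\langle f,\psi_l\rangle|^2. \]
\end{lemma}

\begin{proof}
The anti-Wick operator with bounded symbol $b(\zeta)$, $\zeta\in\R^2$, is
$\Op(b)=V^*bV$, where $V\colon L^2(\R)\to L^2(\R^2)$ is the isometry given by
coherent states. It satisfies
\[ \Op(e^{iv\cdot\zeta})=e^{-z|v|^2/4}W(v),\qquad
\Op(e^{-s|\zeta|^2})\psi_l=(1+2sz)^{-l-1}\psi_l. \]
Let $q(v)=\sum_{j<k}(z|v|^2/4)^j/j!$ and
$b_h=q(-i\partial_\zeta)e^{hP(i\zeta)}$. Then
$\Op(b_h)=W(\kappa_hqe^{-z|v|^2/4})$. Since
$|1-qe^{-z|v|^2/4}|\le C|v|^{2k}$, \eqref{eq:size} gives
$\|T_h-\Op(b_h)\|\le Ch$.

A derivative of $e^{hP(i\zeta)}$ of order $r\ge1$ is at most
$C|e^{hP(i\zeta)}|\sum_{j=1}^r(h(1+|\zeta|)^{2k-1})^j$ in modulus. Therefore
\[ |b_h(\zeta)|\le\exp\bigl(h\operatorname{Re}P(i\zeta)+Ch(1+|\zeta|)^{2k-1}\bigr)
\le e^{Ch-ch|\zeta|^2}. \]
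The lemma follows, because
$\|\Op(b_h)f\|^2\le\|b_hVf\|^2\le e^{Ch}\langle\Op(e^{-ch|\zeta|^2})f,f\rangle$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trace}]
The leading part of $H_z$ is globally elliptic. So it is self-adjoint on the
domain of $\NN^k$ and bounded above, and the other terms have relative bound
zero \cite[Chapter IV]{Shubin}. Thus $H_z$ generates a semigroup, and the
Schwartz space is a core. On this core $(T_h-1)/h\to H_z$, by
\eqref{eq:taylor} applied to $v\mapsto W(v)f$. Also $\|T_h\|\le1+Ch$, by
Lemma~\ref{lem:energy}. Put $T=T_{1/m}$. By Chernoff's product formula
\cite[\S III.5]{EN}, $T^j\to e^{tH_z}$ strongly whenever $m\to\infty$ and
$j/m\to t$.

Let $s_0\ge s_1\ge\cdots$ be the singular values of $T$, and let $m$ be large.
By Lemma~\ref{lem:energy} and the min-max principle,
$s_l^2\le e^{-cl/m}+C/m$. So $s_l^2\le(1+C/m)e^{-cl/m}$ for $l\le m$, and
$s_l^2\le1-c$ for $l>m$. Moreover $\sum s_l^2=O(m)$, by \eqref{eq:size} and
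\eqref{eq:weyl}. Horn's inequality \cite[Chapter 1]{Simon} now gives
\begin{equation}\label{eq:hs}
\|T^j\|_{\HS}^2\le\sum_ls_l^{2j}\le C\qquad\text{for }m/3\le j\le m.
\end{equation}

Fix $M\ge1$, and let $\Pi$ be the orthogonal projection onto the span of
$\psi_0,\dots,\psi_{M-1}$. By Lemma~\ref{lem:energy},
\[ \|T^{j+1}\|_{\HS}^2\le(1+C/m)\|T^j\|_{\HS}^2
-(1-e^{-cM/m})\|(1-\Pi)T^j\|_{\HS}^2. \]
Sum over $m/3\le j\le2m/3$ and use \eqref{eq:hs}. If $m\ge M$ we find a $j$ in
this range with $\|(1-\Pi)T^j\|_{\HS}^2\le C/M$, where $C$ does not depend
on~$M$. For this $j$,
\[ \Tr(JT^m)=\Tr(JT^{m-j}T^j)
=\sum_{l<M}\langle T^jJT^{m-j}\psi_l,\psi_l\rangle+O(M^{-1/2}). \]
Pass to any subsequence along which $j/m$ has a limit $t$. The Hilbert--Schmidt
norm is lower semicontinuous under strong convergence. So $e^{H_z}$ is of trace
class, and the last formula also holds with $e^{tH_z}$ and $e^{(1-t)H_z}$ in
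place of $T^j$ and $T^{m-j}$. The finite sums converge, and hence
$\limsup_m|\Tr(JT^m)-\Tr(Je^{H_z})|\le CM^{-1/2}$. Let $M\to\infty$ and use
\eqref{eq:product}.
\end{proof}

\begin{corollary}\label{cor:nolaw}
Let $P(\xi)=-\xi_1^2\xi_2^2-\epsilon(\xi_1^4+\xi_2^4)$. For all sufficiently
small $\epsilon>0$ outside a countable set, the total variation of the law of
$\Ar$ under $\PP_{D_m}$ tends to infinity.
\end{corollary}

\begin{proof}
Here $H_z=-z^2K_\epsilon$, where
\[ K_\epsilon=B^2-\tfrac14+\epsilon\Bigl(\frac{d^4}{dx^4}+x^4\Bigr),\qquad
B=-i\Bigl(x\frac d{dx}+\frac12\Bigr). \]
The generator of dilations $B$ has spectrum $\R$, so $\|Bf\|<\frac12\|f\|$ for
some Schwartz function $f$. Thus $K_\epsilon$ has a negative eigenvalue when
$\epsilon$ is small.

For $\epsilon>0$ the operators $K_\epsilon$ are self-adjoint on a common
domain, have compact resolvent, and commute with $J$. By Rellich's theorem
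\cite[\S VII.3]{Kato}, their eigenvalues on even and on odd functions are given
by analytic functions of $\epsilon\in(0,\infty)$. The operator
$K_{1/2}=\frac12\bigl((x^2-\frac{d^2}{dx^2})^2+1\bigr)$ has simple spectrum. So
an even eigenvalue can equal an odd one only for countably many $\epsilon$. For
the other small $\epsilon$ the lowest eigenspace has a single parity, and
$|2\Tr(Je^{H_z})|\to\infty$ as $z\to\infty$. By Theorem~\ref{thm:trace}, each
of these numbers is a lower bound for the lower limit of the total variation.
\end{proof}

\section{Proof of Theorem~\ref{thm:law}}\label{sec:law}

\subsection{}
Let $P(\partial)=-(-\Delta)^k$. From now on constants do not depend on $z$ or
$l$. Put
\[ y_l(u)=(-1)^le^{-u}L_l(2u),\qquad
\varphi_l(v)=\langle W(v)\psi_l,\psi_l\rangle
=e^{-z|v|^2/4}L_l(\tfrac12z|v|^2). \]
Both functions are bounded by $1$ in modulus. The operator $T_h$ has the radial
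Weyl symbol $e^{-h|\zeta|^{2k}}$. It is therefore diagonal in the Hermite basis
\cite[\S1.9]{Folland}, with $T_h\psi_l=\lambda_l(zh^{1/k})\psi_l$, where
\begin{equation}\label{eq:lambda}
\lambda_l(z)=\int_0^\infty y_l(u)e^{-(zu)^k}du
=\int_{\R^2}\kappa_1(v)\varphi_l(v)\,dv.
\end{equation}
The transform $g(s)=\int_0^\infty e^{su}y_l(u)\,du=(1+s)^l(1-s)^{-l-1}$
satisfies $(1-s^2)g'=(2l+1+s)g$. Comparing coefficients gives
\begin{equation}\label{eq:Q}
\int_0^\infty u^ky_l(u)\,du=Q_k(2l+1).
\end{equation}
This connection between Weyl ordering and the polynomials $Q_k$, which are of
Meixner--Pollaczek type, is well known; see \cite{Koornwinder}.

If some $|\lambda_l(z)|$ exceeded $1$, the total variations would grow
exponentially. The next proposition rules this out. We prove it in the
appendix.

\begin{proposition}\label{prop:laguerre}
For all $l\ge0$ and $R\ge0$ we have $\bigl|\int_0^Ry_l(u)\,du\bigr|\le1$.
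\end{proposition}

\begin{lemma}\label{lem:decay}
Put $\omega=(2l+1)z$. Then $\lambda_l(z)=1-Q_k(2l+1)z^k+O(\omega^{2k})$, and
$|\lambda_l(z)|\le(1+\omega^k)^{-c}$.
\end{lemma}

\begin{proof}
The vector $Y_j\psi_l$ is a combination of $\psi_{l\pm1}$ with coefficients
$O(\omega^{1/2})$. So the Taylor polynomial of $\varphi_l$ of degree $4k-1$ has
error $O(|v|^{4k}\omega^{2k})$. Its only terms which survive integration
against $\kappa_1$ have degree $0$ or $2k$. They contribute $1$ and a multiple
of $z^k$, which is identified by \eqref{eq:lambda} and \eqref{eq:Q}. This
proves the first assertion. Since $x^k\le Q_k(x)\le Cx^k$ for $x\ge1$, it also
proves the second when $\omega$ is small.

The first integral in \eqref{eq:lambda} gives $|\lambda_l(z)|\le C/z$. Since
$(-\Delta+z^2|v|^2/4)\varphi_l=\omega\varphi_l$, integration by parts in the
second gives $|\lambda_l(z)|\le C(1+z^2)/\omega$. Use the former bound if
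$z\ge\omega^{1/3}$ and the latter otherwise. For $\omega\ge1$ we obtain
$|\lambda_l(z)|\le C\omega^{-1/3}$, which suffices when $\omega$ is large.

It remains to show that $|\lambda_l(z)|$ stays away from $1$ when $\omega$ lies
in a compact subset of $(0,\infty)$. Integrating by parts, $\lambda_l(z)$ is
the average of $\int_0^Ry_l$ against the positive probability density
$-\frac d{dR}e^{-(zR)^k}$. As $\int_0^Ry_l$ vanishes at $R=0$,
Proposition~\ref{prop:laguerre} gives $|\lambda_l(z)|<1$. By continuity this
deals with bounded $l$. If $l\to\infty$ and $\omega\to\omega_0>0$, then
$\varphi_l(v)$ tends to the Bessel function $J_0(\sqrt{\omega_0}\,|v|)$, by the
Mehler--Heine formula \cite[\S8.1]{Szego}. So
$\lambda_l(z)\to e^{-\omega_0^k}<1$ by dominated convergence.
\end{proof}

Suppose that some of the $h_j$ have sum at least $\theta>0$, and that
$|D|\le\eta$. By concavity, $1+h_jx\ge(1+\eta x)^{h_j/\eta}$ for $x\ge0$. So
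for any $M$, once $|D|$ is small enough, the product over these $j$ satisfies
\begin{equation}\label{eq:smooth}
\prod_j|\lambda_l(zh_j^{1/k})|\le C_{M,\theta}(1+\omega)^{-M}.
\end{equation}

\subsection{}
We next prove weighted estimates for $F_D$ which are uniform in $D$.

\begin{proposition}\label{prop:weights}
For each multi-index $\beta$ and each $r\ge0$ there is a $C$ such that, for all
sufficiently fine $D$ and all $z\ne0$,
\[ \|v^\beta\partial_z^rF_D(z,\cdot)\|_{L^2(\R^2)}\le C(1+|z|)^{-1}. \]
\end{proposition}

\begin{proof}
By complex conjugation we may assume that $z>0$. Put
$\|f\|_s=\|(1+\NN)^{s/2}f\|$. Each $T_h$ is a contraction for each of these
norms, and $\|Y_jf\|_s\le C\|f\|_{s+1}$. Conjugation by $W(v)$ adds to $Y_j$ a
scalar of modulus at most $z|v|$. Hence
\[ \|W(v)f\|_s\le C(1+z|v|)^{|s|}\|f\|_s \]
for even $s\ge0$, and so by duality for all even $s$. We claim that for even
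$s$ and any multi-index $\alpha\ne0$,
\begin{equation}\label{eq:insert}
\|W(v^\alpha\kappa_h)f\|_s\le Ch(1+z)^{|s|}\|f\|_{s+2k}.
\end{equation}
To see this, expand $e^{iv\cdot Y}f$ by Taylor's formula to degree $2k-1$. The
polynomial terms contribute $O(h)\|f\|_{s+2k}$, since every non-constant
monomial has integral $O(h)$ against $\kappa_h$ by \eqref{eq:taylor}. The
remainder has $\|\cdot\|_s$-norm at most
$C|v|^{2k}(1+z|v|)^{|s|}\|f\|_{s+2k}$, and \eqref{eq:size} applies.

Now
\[ W(v^\beta\partial_z^rF_D)
=\E_D\bigl(\gamma_1^\beta(i\Ar)^rW(v_1)\cdots W(v_m)\bigr). \]
Put $b=|\beta|+2r$. The polynomial $\gamma_1^\beta\Ar^r$ is a combination of
monomials $v_{j_1}^{\alpha_1}\cdots v_{j_p}^{\alpha_p}$ of degree $b$, with
$j_1<\dots<j_p$ and non-zero multi-indices $\alpha_i$. Its coefficients are
bounded in terms of $b$. Such a monomial contributes the product
$T_{h_1}\cdots T_{h_m}$ with $p\le b$ of its factors replaced by operators as
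in \eqref{eq:insert}.

The other factors form $p+1$ consecutive blocks, some possibly empty. If $D$ is
fine, the $h_j$ in one block have sum at least $1/(2b+2)$. Recall that
$\omega\ge z$. By \eqref{eq:smooth} with $M$ large, this block raises the index
$s$ by $2kp+2$, and also gains any prescribed power of $(1+z)^{-1}$. So the
whole product maps $\|\cdot\|_{-2}$ to $\|\cdot\|_0$ with norm at most
$Ch_{j_1}\cdots h_{j_p}(1+z)^{-1}$.

For each $p$, the sum of $h_{j_1}\cdots h_{j_p}$ over all choices of indices is
at most~$1$. Also $\|(1+\NN)^{-1}\|_{\HS}^2\le C/z$. Therefore
$\|W(v^\beta\partial_z^rF_D)\|_{\HS}\le Cz^{-1/2}(1+z)^{-1}$, and the result
follows from \eqref{eq:weyl}.
\end{proof}

\subsection{}
Fix $z>0$. By Lemma~\ref{lem:decay}, the $l$th eigenvalue of
$T_{h_1}\cdots T_{h_m}$ tends to $e^{-Q_k(2l+1)z^k}$ as $|D|\to0$. By
\eqref{eq:smooth} the products converge in trace norm, to an operator $T$ say.
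So \eqref{eq:product} gives the stated characteristic function. By
\eqref{eq:weyl}, $F_D(z,\cdot)$ converges in $L^2(\R^2)$. By the inversion
formula its limit is $\frac z{2\pi}\Tr(TW(-v))$, which is the first series in
the theorem. Negative $z$ follow by conjugation.

Proposition~\ref{prop:weights} allows us to use dominated convergence in $z$.
By Plancherel's theorem, the joint laws therefore have densities $\rho_D$, for
fine $D$, which converge in $L^2(\R^3)$ to $\rho$. The same proposition shows
that, for each polynomial weight, the $\rho_D$ are eventually bounded in the
weighted $L^2$ space. By the Cauchy--Schwarz inequality they converge in every
such space, and hence in every polynomially weighted $L^1$ space. This proves
Theorem~\ref{thm:law}.\hfill$\qed$

\section{Proof of Theorem~\ref{thm:no}}\label{sec:no}

\subsection{}
Let $d\ge2$ and $k\ge2$. We shall prove the following proposition.

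\begin{proposition}\label{prop:test}
For every $K$ there are an $N$ and a function
$u\in C_c^\infty([0,1]\times G_N)$ such that
\[ u(0,\one)\ge2K,\qquad|u(1,\cdot)|\le1,\qquad|(\partial_t+\LL)u|\le1. \]
\end{proposition}

Putting this $u$ into \eqref{eq:forward} gives $2K\le2\sup_t\|\mu_t\|$, which
is the first part of the theorem. We shall use the \emph{shuffle identity}: on
$G$, the product $g_wg_{w'}$ is the sum of the $g_{w''}$ over the shuffles
$w''$ of $w$ and $w'$. We also use the dilations $\delta_r$, which multiply
$g_w$ by $r^{|w|}$, and the rule that $X_ig_{wj}$ is $g_w$ if $i=j$ and $0$
otherwise.

Rotate the coordinates so that the minimum of $|P_{2k}|$ on the unit sphere is
attained at $e_1$, and write
\[ P_{2k}(xe_1+ye_2)=\sum_j\binom{2k}jp_jx^{2k-j}y^j. \]
A word $w$ with $2k-j$ ones and $j$ twos has $c_w=p_j$. The form above has
modulus at least $|p_0|(x^2+y^2)^k$. Expanding in $y$ shows that
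\begin{equation}\label{eq:coeffs}
p_0\ne0,\qquad p_1=0,\qquad p_2\ne0.
\end{equation}

\subsection{}
We first construct a clock from the action of $SL_2(\R)$ on the plane. The idea
of reading a parameter from the signature by such a hyperbolic development is
due to Hambly and Lyons \cite{HL}. That the signature of a Brownian path
determines its parametrisation was shown by Le Jan and Qian \cite{LQ}.

\begin{lemma}\label{lem:plane}
For each $\epsilon>0$ there are linear vector fields $V_1,\dots,V_d$ on $\R^2$
and a smooth function $\tau$ on $\R^2\setminus\{0\}$ such that $\tau(1,0)=0$
and
\[ |V_w\tau|\le\epsilon\quad(1\le|w|<2k),\qquad
\Bigl|\sum_wc_wV_w\tau-1\Bigr|\le\epsilon. \]
\end{lemma}

\begin{proof}
Write $x=e^{r/2}(\cos\frac\theta2,\sin\frac\theta2)$. The vector fields
\[ U_1=\partial_\theta,\qquad
U_2=\cos\theta\,\partial_r-\sin\theta\,\partial_\theta
=\tfrac12(x_1\partial_1-x_2\partial_2) \]
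are linear. Substitute $U_1,\eta U_2,0,\dots,0$ for $X_1,\dots,X_d$ in the
leading part of $\LL$. By \eqref{eq:coeffs} we obtain
\[ \LL_\eta=p_0\partial_\theta^{2k}+\eta^2p_2B+O(\eta^3),\qquad
B=\sum_{a+b+c=2k-2}U_1^aU_2U_1^bU_2U_1^c. \]
We have
\[ Br=-\sum_{a+b=2k-2}\partial_\theta^a
\bigl(\sin\theta\;\partial_\theta^{b+1}\cos\theta\bigr). \]
Only the term with $a=0$ contributes to the mean of this trigonometric
polynomial, and so the mean is $\beta=(-1)^{k+1}/2$. Choose a trigonometric
polynomial $f(\theta)$ with $p_0f^{(2k)}=p_2(\beta-Br)$, and put
\[ \tau_0=\frac{r+\eta^2(f(\theta)-f(0))}{\eta^2p_2\beta}. \]
Then $\LL_\eta\tau_0=1+O(\eta)$ uniformly. Fix $\eta$ so that this error is at
most $\epsilon/2$.

For each non-empty word $w$, the function $U_w\tau_0$ is a trigonometric
polynomial in $\theta$, and so is bounded. Take $V_1=\lambda U_1$,
$V_2=\lambda\eta U_2$, $V_i=0$ for $i>2$, and $\tau=\lambda^{-2k}\tau_0$. Then
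$V_w\tau=O(\lambda^{|w|-2k})$, and the words of length $2k$ contribute
$\LL_\eta\tau_0$ to $\sum c_wV_w\tau$. Any large $\lambda$ will do.
\end{proof}

We now move the clock to a nilpotent group. This needs a cut-off function whose
derivatives are small independently of the level.

\begin{lemma}\label{lem:clock}
For each $\epsilon>0$ there are an $N$, a function $\chi\in C_c^\infty(G_N)$,
and a function $\tau$ which is smooth near the support of $\chi$, with the
following properties. We have $0\le\chi\le1$, $\chi(\one)=1$ and
$\tau(\one)=0$, and on the support of $\chi$,
\[ |X_w\chi|\le\epsilon\ \ (1\le|w|\le2k),\qquad
|X_w\tau|\le\epsilon\ \ (1\le|w|<2k),\qquad|\LL\tau-1|\le\epsilon. \]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:plane} with $\epsilon/2$. Write $V_i$ as $x\mapsto xM_i$
on row vectors, and let $\Lambda=2\sum_i\|M_i\|$. On $G_N$ put
\[ x^{(j)}(g)=\sum_{|w|\le j}g_w\,(1,0)M_w\quad(j\le N),\qquad
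\ell(g)=\log\sum_{|w|\le N}\Lambda^{2|w|}g_w^2. \]
Then $X_wx^{(N)}=x^{(N-|w|)}M_w$ for $|w|\le N$. Each $X_i$ acts on the vector
$(\Lambda^{|w|}g_w)_{|w|\le N}$ as a matrix of Euclidean operator norm at most
$\Lambda$. Hence $|X_we^\ell|\le(2\Lambda)^{|w|}e^\ell$. It follows that, for
each non-empty $w$, $X_w\ell$ is bounded independently of $N$.

Let $r(x)=\log|x|^2$ as before. For $R\ge1$ consider the compact set
\[ \Omega=\{g\in G_N:\ \ell(g)\le R,\ |r(x^{(N)}(g))|\le R\}. \]
On $\Omega$ we have $|g_w|\le e^{R/2}\Lambda^{-|w|}$, and so
$|x^{(N)}-x^{(N-j)}|\le e^{R/2}2^{j-N}$. Also $x^{(N)}$ lies in a compact
annulus which does not depend on $N$. Let $f$ be smooth on
$\R^2\setminus\{0\}$, and fix $R$ and $w$. By the chain rule,
\begin{equation}\label{eq:transfer}
\sup_\Omega\bigl|X_w(f\circ x^{(N)})-(V_wf)\circ x^{(N)}\bigr|\to0
\qquad\text{as }N\to\infty.
\end{equation}

Choose $\chi_0\in C_c^\infty(-1,1)$ with $0\le\chi_0\le1$ and $\chi_0(0)=1$,
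and put
\[ \chi=\chi_0(\ell/R)\,\chi_0\bigl(r(x^{(N)})/R\bigr). \]
This function is supported in $\Omega$. For non-empty $w$, the function $V_wr$
is homogeneous of degree $0$, and so is bounded. By \eqref{eq:transfer},
$|X_w\chi|\le C/R$ for $1\le|w|\le2k$ and all large $N$, with $C$ independent
of $R$. Fix $R$ so that $C/R\le\epsilon$. By \eqref{eq:transfer} again,
$\tau\circ x^{(N)}$ has the required properties when $N$ is large.
\end{proof}

\subsection{}
We now prove Proposition~\ref{prop:test}. We use the clock to extract $q$
successive increments of the first coordinate of the path. Each will multiply
the total variation by a factor greater than~$1$.

The function $\kappa$ on $\R$ with Fourier transform $e^{-\xi^{2k}}$ has
integral $1$ and second moment $0$. So it changes sign, and
$\|\kappa\|_{L^1}>1$. Choose a real Schwartz function
$f(y)=\int\hat f(\xi)e^{i\xi y}d\xi$ with $|f|\le1$ and $\int f\kappa>1$.
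Choose $\phi\in C_c^\infty(0,\frac12)$ with $|p_0|\int\phi^{2k}=1$. For
$1\le j\le q$ put
\[ \phi_j(s)=q^{1/2k}\phi\bigl(qs-\tfrac{j-1}2\bigr). \]
These functions have disjoint supports in $(0,\frac12)$. For $s\in\R$ and
$y\in\R^q$ define
\[ F(s,y)=\prod_{j=1}^q\int\hat f(\xi)
\exp\Bigl(i\xi y_j+\int_s^\infty P\bigl(i\xi\phi_j(s')e_1\bigr)ds'\Bigr)d\xi. \]
This function is real, all its derivatives are bounded, and $|F|\le1$ for
$s\ge\frac12$. Put $\mathcal D_s=\sum_j\phi_j(s)\partial_{y_j}$. Because the
supports are disjoint and $P(0)=0$,
\[ \partial_sF+P(\mathcal D_se_1)F=0. \]
The $q$ factors of $F(0,0)$ are equal, and as $q\to\infty$ their common value
tends to $\int\hat f(\xi)e^{-\xi^{2k}}d\xi=\int f\kappa>1$. Fix $q$ so that
$F(0,0)\ge2K$. Choose $\psi\in C_c^\infty(-\frac12,\frac12)$ with
$0\le\psi\le1$ and $\psi(0)=1$, and put $\Phi(t,s,y)=\psi(s-t)F(s,y)$. Then
\begin{equation}\label{eq:Phi}
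\Phi(0,0,0)\ge2K,\qquad|\Phi(1,\cdot,\cdot)|\le1,\qquad
\bigl(\partial_t+\partial_s+P(\mathcal D_se_1)\bigr)\Phi=0.
\end{equation}
In what follows, implied constants depend only on $P$, $\Phi$ and the $\phi_j$.

Let $0<\epsilon<1$, and take $N$, $\chi$ and $\tau$ from
Lemma~\ref{lem:clock}. By the Weierstrass theorem there is a polynomial $\pi_j$
in the coordinates $g_w$ such that
\[ |X_w(\pi_j-\phi_j(\tau))|\le\epsilon\qquad(0\le|w|<2k) \]
on the support of $\chi$. By the shuffle identity, $\pi_j$ is a finite linear
combination $\sum_wa_wg_w$ of coordinates of higher level. Put
$Z_j=\sum_wa_wg_{w1}$, and regard all our functions as defined on one group
$G_{N'}$, with $N'$ large. Then $Z_j(\one)=0$, $X_1Z_j=\pi_j$, and $X_iZ_j=0$
for $i\ne1$. Hence, on the support of $\chi$,
\[ X_1Z_j=\phi_j(\tau)+O(\epsilon),\qquad
X_wZ_j=O(\epsilon)\quad(2\le|w|\le2k). \]

Put $\Psi(t,g)=\Phi(t,\tau(g),Z_1(g),\dots,Z_q(g))$. For $1\le|w|\le2k$, the
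chain rule expresses $X_w\Psi$ as a sum over the partitions of $w$ into
subwords. A term with at least two subwords is $O(\epsilon)$, unless all of
them are single letters $1$ acting on the $Z_j$. Therefore, on the support
of~$\chi$,
\[ X_w\Psi=(\partial_s\Phi)X_w\tau+O(\epsilon)+
\begin{cases}\mathcal D_\tau^{|w|}\Phi&\text{if }w=1\ldots1,\\
0&\text{otherwise.}\end{cases} \]
Multiply by $c_w$ and sum. Since $\LL\tau=1+O(\epsilon)$, \eqref{eq:Phi} gives
$(\partial_t+\LL)\Psi=O(\epsilon)$ there. The same formula shows that
$X_w\Psi=O(1)$ for $|w|<2k$. By the Leibniz rule,
$(\partial_t+\LL)(\chi\Psi)=O(\epsilon)$ everywhere. Fix $\epsilon$ so that
this is at most $\frac12$ in modulus.

Finally, every derivative $X_w(\chi\Psi)$ is bounded on $[0,1]\times G_{N'}$.
Choose $\chi_1\in C_c^\infty(G_{N'})$ with $0\le\chi_1\le1$ and
$\chi_1(\one)=1$. Then $X_w(\chi_1\circ\delta_{1/R})=O(R^{-|w|})$. So
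$u=(\chi_1\circ\delta_{1/R})\,\chi\Psi$ has the required properties when $R$ is
large.\hfill$\qed$

\subsection{}
Now let $P$ be homogeneous, let $\mu$ be a finite signed measure on $G$, and
let $\mu_t$ be its image under $\delta_{t^{1/2k}}$. To finish the proof of the
theorem we show that each of (a) and (b) would make $(\mu_t)$ a solution
on~$G$.

Suppose that (a) holds. Fix $N$, and let $\nu_{m,j}$ be the law on $G_N$ of the
signature of the first $j$ segments under $\PP_{D_m}$. By the uniform
boundedness principle, $\sup_j\|\nu_{j,j}\|<\infty$. By scaling, $\nu_{m,j}$ is
the image of $\nu_{j,j}$ under $\delta_{(j/m)^{1/2k}}$. So the $\nu_{m,j}$ are
uniformly bounded, and they converge to $\mu_t$ on $C_0(G_N)$ when
$j/m\to t>0$. Let $u\in C_c^\infty([0,1]\times G_N)$. The derivatives of
$v\mapsto u(t,g\otimes e^v)$ grow polynomially, uniformly in $t$ and $g$. By
\eqref{eq:taylor} and telescoping,
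\[ \int u(1,\cdot)\,d\nu_{m,m}=u(0,\one)
+\frac1m\sum_{j<m}\int(\partial_t+\LL)u\bigl(\tfrac jm,\cdot\bigr)\,d\nu_{m,j}
+O(1/m). \]
Letting $m\to\infty$ gives \eqref{eq:forward}.

Suppose that (b) holds. Sums of products $a(t)f(g)$ are dense among the test
functions, so it is enough to show that
\begin{equation}\label{eq:static}
\int f\,d\mu_t=f(\one)+\int_0^t\!\!\int\LL f\,d\mu_s\,ds
\end{equation}
for $f\in C_c^\infty(G_N)$. As in \cite{CL}, we use developments in compact
groups. Let $M_1,\dots,M_d$ be real skew-symmetric matrices. The series
$U_M(g)=\sum_wg_wM_w$ converges for $|\mu|$-almost every $g$. Its sum is
orthogonal, since $g^{-1}$ is obtained from $g$ by reversing each word $w$ and
multiplying it by $(-1)^{|w|}$. We have
\[ \int U_M\,d\mu_t=\exp\Bigl(t\sum_wc_wM_w\Bigr),\qquad
\LL U_M=U_M\sum_wc_wM_w. \]
So \eqref{eq:static} holds for the entries of $U_M$. By the shuffle identity,
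$U_M\otimes U_{M'}=U_{M\otimes I+I\otimes M'}$. Hence it holds for polynomials
in the entries of finitely many $U_M$, and by the Weierstrass theorem for
smooth functions of them.

Given a word $w=i_1\ldots i_r$, take
$M_i=\sum_{j:\,i_j=i}(E_{j-1,j}-E_{j,j-1})$, where the $E_{a,b}$ are matrix
units indexed by $0,\dots,r$. Then $\|M_i\|\le2$, and $w$ is the only word $w'$
of length at most $r$ with $(M_{w'})_{0r}\ne0$. For $0<\epsilon\le1$ put
\[ g_w^\epsilon=\epsilon^{-r}U_{\epsilon M}(g)_{0r},\qquad
B(g)=\sum_{w'}2^{|w'|}|g_{w'}|. \]
As $\epsilon\to0$, the function $g_w^\epsilon$ and its $X$-derivatives of order
at most $2k$ converge to those of $g_w$, and they are bounded by $CB(g)$. The
shuffle identity gives $B^{2k}\le\sum_{w'}(4k)^{|w'|}|g_{w'}|$, which is
$|\mu|$-integrable. Also $B\circ\delta_s\le B$ for $s\le1$. Extend $f$ to a
smooth compactly supported function of the coordinates $g_w$, $1\le|w|\le N$.
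Then \eqref{eq:static} holds for $f((g_w^\epsilon)_w)$, and so by dominated
convergence for $f$. This proves Theorem~\ref{thm:no}.\hfill$\qed$

\begin{remark}
For $P(\partial)=-(-\Delta)^k$ the obstruction appears at no finite level. Here
$-\LL$ is a positive multiple of the average of $(-1)^k(\theta\cdot X)^{2k}$
over unit vectors $\theta$, so it is a positive Rockland operator on each
$G_N$. Such an operator has a heat kernel in the Schwartz space
\cite[Theorem 4.25]{FS}, and this kernel is a solution on $G_N$.
Theorem~\ref{thm:no} says that if $d,k\ge2$, then its $L^1$ norm tends to
infinity with $N$.
\end{remark}

\section{Appendix: Proof of Proposition~\ref{prop:laguerre}}

Recall that $y_l(u)=(-1)^le^{-u}L_l(2u)$. We have to prove the following.

\begin{restated}
For all $l\ge0$ and $R\ge0$ we have $\bigl|\int_0^Ry_l(u)\,du\bigr|\le1$.
\end{restated}

The upper bound is known from the work of Feldheim and Flandrin (see
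\cite[\S3.1]{Lerner}), and we include a short proof. We deduce the lower bound
from it by a comparison argument.

\begin{proof}
Put $I_l(R)=\int_0^Ry_l$. The generating function of the Laguerre polynomials
gives $\sum_lt^ly_l(u)=(1+t)^{-1}\exp(-u\frac{1-t}{1+t})$. So $I_l(\infty)=1$,
and by Mehler's formula,
\[ \sum_lt^l\bigl(1-I_l(R)\bigr)
=\frac1{1-t}\exp\Bigl(-R\,\frac{1-t}{1+t}\Bigr)
=\frac{\sqrt\pi\,(1+t)}{\sqrt{1-t^2}}\sum_lt^l\psi_l(\sqrt R)^2. \]
The coefficients on the right are non-negative, and so $I_l\le1$.

Now drop the subscript $l$, and put $\nu=2l+1$ and $w=uy'$. Laguerre's equation
becomes
\[ w'=-(\nu-u)y. \]
We may suppose that $I$ takes negative values. Let its minimum be attained at
$R>0$. Then $y(R)=0$, and $y'(R)>0$ because the zeros of $y$ are simple. The
equation gives $\int_R^\infty(uy'^2+(u-\nu)y^2)\,du=0$, and so $R<\nu$. Put
$b=w(R)/(\nu-R)$. Integrating by parts twice,
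\[ I(R)=-\int_0^R\frac{w'}{\nu-u}\,du=-b-\int_0^Ry\,\vartheta\,du,\qquad
\vartheta(u)=\frac{\nu+u}{(\nu-u)^3}. \]
The function $\vartheta$ is positive and increasing, and $I\ge I(R)$. Hence
\[ \int_0^Ry\,\vartheta\,du=I(R)\vartheta(R)-\int_0^RI\vartheta'\,du
\le I(R)\vartheta(0)<0, \]
and so $b>-I(R)$.

Let $R'$ be the next zero of $y$, or $\infty$ if there is none, and put
$a=I(R')-I(R)>0$. On $(R,R')$ we have $y>0$ and $w'\ge-(\nu-R)y$. Thus
$w\ge(\nu-R)(b-I+I(R))$ there, and
\[ 0>-\frac12\int_R^{R'}y^2\,du=\int_R^{R'}wy\,du
\ge(\nu-R)\Bigl(ba-\frac{a^2}2\Bigr). \]
Therefore $a>2b>-2I(R)$. Finally $1\ge I(R')=I(R)+a>-I(R)$.
\end{proof}

\end{document}
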